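\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\pg}{\mathrm{PG}}
\newcommand{\ag}{\mathrm{AG}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Cameron--Liebler conjecture holds from dimension $O((\log\log q)^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
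\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for every prime power $q$, all Cameron--Liebler line classes of $\pg(d,q)$ are trivial once $d\ge C(\log\log 4q)^4$. The bound available in the literature comes from iterating the Ramsey theorem for vector spaces.

In the same range of dimensions we classify the Boolean degree $1$ functions on Grassmann graphs. We also show that symmetric tactical decompositions have only trivial line classes, and that $\pg(d,q)$ and $\ag(d,q)$ contain no nontrivial sets with two intersection numbers with respect to lines.
\end{abstract}

\section{Introduction}
Let $q$ be a power of the prime $p$, and let $d\ge3$. All logarithms are to base $2$. In their work on collineation groups with as many orbits on points as on lines, Cameron and Liebler \cite{CL} were led to the following objects.

\begin{definition}
A set $\cL$ of lines of $\pg(d,q)$ is a \emph{Cameron--Liebler line class} if the points can be given real weights whose sum is $1$ on every line of $\cL$ and $0$ on every other line.
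\end{definition}

The \emph{trivial} classes are the empty set, the lines through a point, the lines in a hyperplane, the union of the last two for a non-incident point and hyperplane, and the complements of these. Cameron and Liebler conjectured that there are no others. This fails for $d=3$. Infinite families were found by Bruen and Drudge \cite{BD}, by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and independently Feng, Momihara and Xiang \cite{FMX}, and in \cite{FMRXZ}. No counterexample is known in any higher dimension, so the following part of the conjecture survives.

\begin{conjecture}\label{conj}
For $d\ge4$, every Cameron--Liebler line class of $\pg(d,q)$ is trivial.
\end{conjecture}

This is known for $q\le5$ through work of Drudge, Gavrilyuk, Mogilnykh and Matkin; see \cite{FI,FI26}. Ihringer \cite{Ih} proved it for $d\ge d_0(q)$. His $d_0(q)$ is obtained from about $q$ nested applications of the Graham--Leeb--Rothschild theorem. One obstacle to better bounds is that a point set meeting every line in one of two prescribed numbers of points gives a Cameron--Liebler line class. The existence of such sets when $q$ is an odd square is a problem going back to Tallini Scafati \cite{TS}.

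In this paper we prove Conjecture~\ref{conj} for all $q$ and all
\[ d\ge C(\log\log 4q)^4, \]
where $C$ is an absolute constant (Theorem~\ref{main}).

We first show that the weights of a nontrivial class have a component $u$ with very small Fourier coefficients which satisfies a cubic equation. The equation forces $u$ to have quadratic structure in the sense of Gowers \cite{Go}. A priori this structure has strength only $q^{-O(1)}$, and a general inverse theorem would cost at least $\log q$ dimensions. Instead we use the equation repeatedly to strengthen the structure, until it is almost invariant under many scalars. A sum-product argument then makes it exactly linear over a subfield. Finally, a positivity argument shows that this subfield can always be replaced by a larger one, which is absurd.

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. The case $d=4$ remains open, our bound still grows with $q$, and we do not compute $C$.
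\end{remark}

\section{Weights, densities, and trivial classes}
Put $n=d+1$, $V=\bbF_q^n$ and $N=q^n$. We say \emph{class} for Cameron--Liebler line class. The weight function $w$ of a class is unique, and its restriction to a subspace defines a class there. For $d=3$ the sum $x$ of all weights is the \emph{parameter}. The same definitions, with $k$-dimensional subspaces of $V$ in place of lines, give the Boolean degree $1$ functions on the Grassmann graph $J_q(n,k)$ and the trivial ones among them. We use three known results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{\cite{CL,Me}} A class of $\pg(3,q)$ has $x\le2$ or $x>q\sqrt[3]{q/2}-\frac23q$. If $x\le2$, it consists of the lines through at most one point and the lines in at most one plane.
\item \textup{\cite{FI}} Let $2\le k\le n-2$. If all Boolean degree $1$ functions on $J_q(n,k)$ are trivial, then so are those on $J_q(n+1,k)$ and $J_q(n+1,k+1)$.
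\item \textup{\cite{Ih}} For fixed $q$ and large $d$, all classes of $\pg(d,q)$ are trivial.
\end{enumerate}
\end{theorem}

The \emph{density} $\delta$ of a class is the proportion of lines that belong to it. The mean weight is $\delta/(q+1)$. Put $\theta=1-2\delta$, and define $g:V\to\mathbb R$ by $g(0)=0$ and
\[ g(x)=w(\langle x\rangle)-\frac{\delta}{q+1}\qquad(x\ne0). \]
Then $g$ has mean zero and is \emph{homogeneous}: $g(\lambda x)=g(x)$ for $\lambda\ne0$. For a function $f$ on $V$ let
\[ h_f(x,y)=f(y)+\sum_{t\in\bbF_q}f(x+ty). \]
For independent $x,y$ we have $h_g(x,y)\in\{-\delta,1-\delta\}$, that is,
\begin{equation}\label{bool}
h_g^2=\theta h_g+\delta(1-\delta).
\end{equation}
The sum of $g$ over the points of a random $k$-dimensional subspace containing $x\neq0$ has expectation $c\,g(x)$, where $0\le c\le1$, and $c\ge\frac12$ if $k=2$. In particular $|g|\le2$.

\begin{lemma}\label{thin}
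A trivial class has $\min\{\delta,1-\delta\}\le2/q^2$. For large $q$, a nontrivial class has $\min\{\delta,1-\delta\}>2/q$.
\end{lemma}
\begin{proof}
The first claim is a direct count. For the second, which is close to an argument in \cite{Ih}, suppose that $\delta\le2/q$. The solids through a given point have average parameter at most $\delta(q^2+1)+2\le2q+3$. By Theorem~\ref{known}(i) one of them has parameter at most $2$. So every weight lies in $\{0,1\}$ or in $\{b,b+\frac1q,b+1\}$, where $b=-1/(q^2+q)$.

The number of lines of the class through a point $P$ in a plane is $qw(P)$ plus the weight of the plane. Hence any two weights differ by a multiple of $1/q$, and all weights lie in the same one of our two sets. In the first case at most one point has weight $1$, and the class is trivial.

In the second case write $w=b+y/q$. Then $y\in\{0,1,q\}$, and $y$ sums to $1$ or $q+1$ on each line. So at most one point has $y=q$. The set where $y=1$ meets every line in $1$ or $q+1$ points, so it is a hyperplane or the whole space. Again the class is trivial.
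\end{proof}

\section{Characters and Weyl operators}
Let $\psi(t)=\exp(2\pi\mathrm i\Tr(t)/p)$, where $\Tr$ is the absolute trace. For functions on $V$ put $\langle f,f'\rangle=\bbE_xf(x)\overline{f'(x)}$, with norm $\|f\|$, and $\hat f(\xi)=\bbE_xf(x)\psi(-\xi\cdot x)$. The transform $\hat g$ is real and homogeneous. Implied constants are always absolute.

\begin{lemma}\label{ids}
Let $n\ge5$ and $a\ne0$, and let $\xi_0,\xi$ be independent. Put $M=\hat g(\xi_0)$, $R=\sum_t\hat g(\xi+t\xi_0)$ and $S=\sum_t\hat g(\xi+t\xi_0)^2$. Up to errors $O(q^3/N)$,
\begin{enumerate}
\item $(q+1)\|g\|^2=\delta(1-\delta)$;
\item $q^2\sum_{\zeta\cdot a=0}\hat g(\zeta)^2+(g(a)-\theta/2)^2=\frac14$;
\item $R(2M+R)=S$.
\end{enumerate}
If $g'$ and $\delta'$ belong to the restriction of the class to $\xi_0^\perp$, then $\widehat{g'}(\xi)=R+O(q/N)$ and $|\delta'-\delta|\le2q^2|M|$.
\end{lemma}
\begin{proof}
We have $h_g=O(q)$, and \eqref{bool} fails for a proportion $O(q/N)$ of all pairs. Also
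\[ h_g(x,y)=\sum_{\langle\zeta\rangle}\hat g(\zeta)\sum_{(s,t)\ne(0,0)}\psi(s\zeta\cdot x+t\zeta\cdot y). \]
Averaging \eqref{bool} gives (i). At the frequency $(\xi,\xi_0)$ the coefficient of $h_g$ is $0$. That of $h_g^2$ is the sum of $\hat g(\zeta)\hat g(\zeta')$ over the ordered pairs of distinct points of $\langle\xi,\xi_0\rangle$. This sum is $(M+R)^2-M^2-S$, which gives (iii). For (ii), average $(h_g(x,a)-\theta/2)^2=\frac14$ over $x$.

The restriction of $g$ to $\xi_0^\perp$ has coefficient $R$ at $\xi$ and mean $(q-1)M$. Away from $0$ it differs from $g'$ by $(\delta'-\delta)/(q+1)$. The last claims follow.
\end{proof}

To describe quadratic structure we use the language of stabilizer testing \cite{GNW,AD}. Let $G=V\times V$, with elements $z=(a,\xi)$ and $z'=(a',\xi')$. Define
\[ (\pi(z)f)(x)=\psi(\xi\cdot x)f(x+a),\qquad W_f(z)=\langle\pi(z)f,f\rangle . \]
The operators $\pi(z)$ are unitary, and $\pi(z)\pi(z')=\psi(\xi'\cdot a)\pi(z+z')$. By Parseval's identity,
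\begin{equation}\label{moyal}
\sum_{z\in G}|\langle\pi(z)f,f'\rangle|^2=N\|f\|^2\|f'\|^2.
\end{equation}
A pair $e=(s,t)\in\bbF_q^2$ acts on $G$ by $ez=(sa,t\xi)$. We call $e$ a \emph{scaling} if $st\ne0$.

\begin{definition}
For nonempty $Y,Y'\subseteq G$ put
\[ \|f\|_Y^2=\max_{\|f'\|=1}\frac1N\sum_{z\in Y}|\langle\pi(z)f,f'\rangle|^2,\qquad
\ov(Y,Y')=\frac1N\max_{y\in G}|Y'\cap(Y+y)|. \]
The norm dual to $\|\cdot\|_Y$ is denoted by $\|\cdot\|_Y^*$.
\end{definition}

We have $\|f\|_Y\le\|f\|\le\|f\|_Y^*$. As a function of $Y$, the quantity $\|f\|_Y^2$ is monotone, subadditive and translation invariant. Call $T=N^{-1}\sum_{z\in Y}c(z)\pi(z)$ a \emph{$Y$-operator} if $\sum|c(z)|^2\le N$. Then $\|f\|_Y$ is the maximum of $\|Tf\|$ over all $Y$-operators. So the unit ball of $\|\cdot\|_Y^*$ is the convex hull of the vectors $T^*f'$ with $\|f'\|\le1$.

\begin{lemma}\label{norms}
Let $R>0$.
\begin{enumerate}
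\item $\|f\|_{Y'}\le\ov(Y,Y')^{1/2}\|f\|_Y^*$.
\item We can write $f=f'+f''$ with
\[ \|f'\|+R\|f''\|_Y=\max\{|\langle v,f\rangle|:\|v\|\le1,\ \|v\|_Y^*\le R\}. \]
\item If $\|f\|\le1$, we can write $f=f'+f''$ with $\|f'\|,\|f''\|\le1$, $\|f'\|_Y^*\le R$ and $\|f''\|_Y\le1/R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $T$ be a $Y$-operator and $T'$ a $Y'$-operator, with coefficients $c$ and $c'$. Then $T'T^*=N^{-1}\sum_yc''(y)\pi(y)$, where $|c''(y)|\le N^{-1}\sum_{z'-z=y}|c'(z')c(z)|$. The last sum has at most $N\ov(Y,Y')$ terms. So Cauchy--Schwarz gives $\sum|c''|^2\le N\ov(Y,Y')$, and \eqref{moyal} gives $\|T'T^*\|\le\ov(Y,Y')^{1/2}$.

(ii) This is the usual duality between sums and intersections of normed spaces.

(iii) Let $f''$ be the point nearest to $f$ in the convex set $\{v:\|v\|_Y\le1/R\}$. Then $\operatorname{Re}\langle f',v\rangle\le\operatorname{Re}\langle f',f''\rangle$ for all $v$ in this set. Taking $v=0$ gives $\|f'\|^2+\|f''\|^2\le1$, and then $\|f'\|_Y^*\le R$.
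\end{proof}

For $\lambda\in\bbF_q\setminus\{0,1\}$ let
\[ \Lambda_\lambda(f_1,f_2,f_3,f_4)=\bbE_{x,y}f_1(x)f_2(y)f_3(x+y)f_4(x+\lambda y). \]

\begin{lemma}\label{four}
There are scalings $e_2,e_3,e_4$, depending only on $\lambda$, with the following properties. Let all $\|f_i\|\le1$, and let $\eta=|\Lambda_\lambda(f_1,f_2,f_3,f_4)|>0$.
\begin{enumerate}
\item If $\|f_1\|_Y^*\le R$, then $\eta^6=O(R\|f_i\|_{e_iY})$ for $i=2,3,4$, and also $\eta^6=O(R\ov(Y,\lambda Y)^{1/4})$.
\item For some $K=(2/\eta)^{O(1)}$ there is $X\subseteq G$ with $N/K\le|X|\le KN$, $|X-X|\le K|X|$, and $\|f_1\|_X,\|f_2\|_{e_2X}\ge1/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\in\{2,3,4\}$. Use the arguments of the two functions other than $f_1,f_i$ as coordinates $y,y'$. The arguments of $f_1$ and $f_i$ become $b_1y+c_1y'$ and $b_iy+c_iy'$, with nonzero coefficients and $b_1c_i\ne b_ic_1$. Let $M(y,y')$ be the product of these two factors. Two applications of Cauchy--Schwarz, followed by Parseval's identity, give
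\[ \eta^4\le\bbE_{y,a}\bigl|\bbE_{y'}M(y+a,y')\overline{M(y,y')}\bigr|^2=\frac1N\sum_z|W_{f_1}(z)|^2|W_{f_i}(e_iz)|^2, \]
where $e_i=(b_i/b_1,-c_1/c_i)$. For $i=2$ the two orderings of the coordinates give $e_2=(-1/\lambda,1)$ and $\lambda e_2$, so everything below also holds for $\lambda e_2$.

Let $\cA$ be the set of $z$ for which $|W_{f_1}(z)|$ and $|W_{f_i}(e_iz)|$ are both at least $\eta^2/2$. By \eqref{moyal} the other $z$ contribute at most $\eta^4/2$, and $\eta^4N/2\le|\cA|\le4N/\eta^4$.

(i) We have $\|f_1\|_{\cA}\ge\eta^4/3$. So $\ov(Y,\cA)^{1/2}\ge\eta^4/(3R)$ by Lemma~\ref{norms}(i), and therefore $\|f_i\|_{e_iY}\ge\eta^6/(6R)$. For the last bound put $o=\ov(Y,\lambda Y)$. By Lemma~\ref{norms}(iii) and (i) we can split $f_2=f'+f''$ into parts of norm at most $1$, with $\|f''\|_{e_2Y}\le o^{1/4}$ and $\|f'\|_{\lambda e_2Y}\le o^{1/4}$. Apply the first bound to each part.

(ii) Take $i=2$. For suitable $c_z$ of modulus $1$ we have $\eta^2|\cA|/2\le\|\sum_{z\in\cA}c_z\pi(z)f_1\|$. Hence
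\[ \tfrac14\eta^4|\cA|^2\le\sum_{z,z'\in\cA}|W_{f_1}(z-z')|\le(NE)^{1/2}, \]
where $E$ counts the solutions of $z_1-z_2=z_3-z_4$ in $\cA$. So $E\ge(\eta/2)^{O(1)}|\cA|^3$, and Theorem~\ref{sets}(iii) below provides a suitable $X\subseteq\cA$.
\end{proof}

\section{Additive results}
Put $L=\log\log4q$. In this section we assume that $n\le\log q$, so that $\nu=\log|G|$ satisfies $\log\nu=O(L)$.

\subsection{Preliminaries}
We need the Pl\"unnecke--Ruzsa inequalities, Ruzsa's covering lemma, and the Balog--Szemer\'edi--Gowers theorem. See \cite[Chapters 2 and 6]{TV}.

\begin{theorem}\label{sets}
Let $X,X'\subseteq G$ be nonempty and let $R\ge2$.
\begin{enumerate}
\item If $|X-X|\le R|X|$, then $|kX-lX|\le R^{k+l}|X|$ for the iterated sumsets. If also $|X'-X'|\le R|X'|$, $|X|,|X'|\le RN$ and $\ov(X,X')\ge1/R$, then $|X+X'|\le R^{O(1)}N$.
\item $X'$ is covered by at most $|X+X'|/|X|$ translates of $X-X$.
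\item If $x_1-x_2=x_3-x_4$ has at least $|X|^3/R$ solutions in $X$, then some $X_0\subseteq X$ has $|X_0|\ge R^{-O(1)}|X|$ and $|X_0-X_0|\le R^{O(1)}|X_0|$.
\end{enumerate}
\end{theorem}

Let $\bbH$ denote Shannon entropy, and let $U_X$ be uniformly distributed on $X$. The Ruzsa distance of two $G$-valued random variables is $d[Y;Z]=\bbH(Y'-Z')-\frac12\bbH(Y)-\frac12\bbH(Z)$, where $Y',Z'$ are independent copies. Conditional distances are averaged over independent values of the conditioning variables. The following facts are in \cite{Tao,GMT,GGMT}.

\begin{theorem}\label{ent}
The distance $d$ is symmetric and satisfies the triangle inequality. For independent $Y_1,Y_2,Z_1,Z_2$,
\begin{enumerate}
\item $|\bbH(Y_1)-\bbH(Y_2)|\le2d[Y_1;Y_2]$ and $d[Y_1;-Y_2]\le3d[Y_1;Y_2]$;
\item $\bbH(Z_1+Z_2+Y_1)-\bbH(Z_1+Z_2)\le\bbH(Z_1+Y_1)-\bbH(Z_1)$;
\item $d[Y_1|Y_1+Z_1;Y_2]\le d[Y_1;Y_2]+\frac12(\bbH(Y_1+Z_1)-\bbH(Z_1))$;
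\item $d[Y_1+Z_1;Y_2+Z_2]+d[Y_1|Y_1+Z_1;Y_2|Y_2+Z_2]\le d[Y_1;Y_2]+d[Z_1;Z_2]$.
\end{enumerate}
\end{theorem}

\subsection{Generating a subfield}
For a word $\sigma=(\sigma_1,\dots,\sigma_\ell)$ over $\bbF_q^*$ and $I\subseteq\{1,\dots,\ell\}$, put $\sigma_I=\prod_{j\in I}\sigma_j$. Let $Y(\sigma)$ be the set of all sums $\sum_Ic_I\sigma_I$ with $c_I\in\{0,\pm1\}$. Appending a letter $s$ replaces $Y$ by $Y+sY$. The next proof uses the quotient set method of Glibichuk and Konyagin \cite{GK}.

\begin{lemma}\label{word}
Let $1\in S\subseteq\bbF_q^*$. There are $s_0=1,s_1,\dots,s_i\in S$ with $i\le L$ which generate a field $F$ with $|F|\ge|S|^{1/4}$, and a word $\sigma$ in these letters, of length $O(L\log|F|/\log(2|S|))$, with $Y(\sigma)=F$.
\end{lemma}
\begin{proof}
Start with $B=\{0,1\}$. While $|B|^4<|S|$, choose $s\in S$ which is not a quotient of two differences of elements of $B$, and replace $B$ by $B+sB$. This squares $|B|$. So we stop after $i\le L$ choices $s_1,\dots,s_i$, with $|B|\ge\max\{2,|S|^{1/4}\}$. Let $F\supseteq B$ be the field generated by the $s_l$.

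Let $Y=Y(\sigma)$ for some word in these letters, and put
\[ Q=\{(y-y')/(b-b'):y,y'\in Y,\ b,b'\in B,\ b\ne b'\}. \]
If $Q$ is closed under adding $1$ and under multiplication by each $s_l$, then its additive stabilizer is $F$, so $Q=F$. Thus if $Q\ne F$, some $r$ in $Q+1$ or in a set $s_lQ$ lies outside $Q$, and then $|Y+rB|=|Y||B|$. If $Q=F$, choose $r\in Q$ for which $y+rb=y'+rb'$ has at most $|Y||B|+|Y|^2|B|^2/|F|$ solutions. In both cases
\[ |Y+rB|\ge\min\{\tfrac23|Y||B|,\tfrac13|F|\}. \]
After multiplication by the denominator $b-b'$ of $r$, each element of $Y+rB$ is a sum of six elements of the product set $BBY$. Such sums lie in the set obtained by appending $s_1,\dots,s_i$ twice and then $1,1,1$.

So $O(\log|F|/\log|B|)$ rounds of $2i+3$ letters give $|Y|\ge|F|/3$. As $0\in Y=-Y$, three more letters $1$ turn $Y$ into an additive subgroup of index at most $3$ which contains $1$. If this subgroup is proper, then some $s_l$ does not preserve it, and $Y+s_lY=F$.
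\end{proof}

\subsection{Sets with many multipliers}
For nonempty $X\subseteq G$ let $\Sym_R(X)=\{s\in\bbF_q^*:|X+sX|\le R|X|\}$, where $sX$ is the dilate.

\begin{theorem}\label{module}
Let $R\ge2$ and $1\in S\subseteq\Sym_R(X)$. There are a subfield $F$ with $|F|\ge|S|^{1/4}$, an $F$-subspace $H$ of $G$, and
\[ \Delta=O\Bigl(L^2\frac{\log R}{\log(2|S|)}\log|F|\Bigr) \]
such that $2^{-\Delta}\le|H|/|X|\le2^\Delta$ and $X$ is covered by at most $2^\Delta$ cosets of $H$.
\end{theorem}
\begin{proof}
Take $s_0,\dots,s_i$, $F$ and a word of length $\ell_0$ from Lemma~\ref{word}. Append $\ell_1=2\ell_0+O(L)$ letters $1$, so that $m=2^{\ell_1}$ satisfies $2^{\ell_0}\sqrt{2\nu/m}\le\nu^{-6}$. Call the resulting word $\sigma$, and put $\ell=\ell_0+\ell_1$.

We use the entropy minimization of \cite{GGMT}, adding one summand at a time as Raghavan \cite{Ra} does. Let $\phi(Z_1,Z_2)=\sum_{l=0}^id[Z_1;s_lZ_2]$, and choose $X_1,X_2$ minimizing
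\[ \phi(X_1,X_2)+\ell^{-1}\bigl(d[X_1;U_X]+d[X_2;U_X]\bigr). \]
With $\phi_0=\phi(U_X,U_X)=O(L\log R)$ we have $\phi(X_1,X_2)\le\phi_0$ and $d[X_1;U_X]\le\ell\phi_0$.

Let $Z_1,Z_2,X_1,X_2$ be independent and let $r\ne0$. Apply Theorem~\ref{ent}(iv) to $rX_1,s_lrX_2,Z_1,s_lZ_2$, and sum over $l$. The conditional terms are bounded below by minimality and Theorem~\ref{ent}(iii). Since $\phi(rX_1,rX_2)=\phi(X_1,X_2)$, this gives
\begin{equation}\label{step}
\phi(Z_1+rX_1,Z_2+rX_2)\le\phi(Z_1,Z_2)+\frac1{2\ell}\sum_{k=1}^2\bigl(\bbH(Z_k+rX_k)-\bbH(Z_k)\bigr).
\end{equation}
For $0\le j\le\ell$ let $Z_k^j=\sum_{I\subseteq\{1,\dots,j\}}\sigma_IX_k^I$, with independent copies $X_k^I$ of $X_k$. Put $D_j=\sum_k(\bbH(Z_k^j)-\bbH(X_k))$. By \eqref{step},
\[ \phi(Z_1^j,Z_2^j)\le\phi_0+D_j/(2\ell). \]
The triangle inequality gives $d[Z_k^j;s_lZ_k^j]\le2\phi(Z_1^j,Z_2^j)$. Hence
\[ D_{j+1}-D_j=\sum_kd[Z_k^j;-\sigma_{j+1}Z_k^j]\le12\phi_0+6D_j/\ell . \]
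It follows that $Z=Z_1^\ell$ satisfies $\bbH(Z)\le\bbH(X_1)+O(\ell\phi_0)$.

Let $t(v)$ be the total variation distance between $Z+v$ and $Z$. The function $t$ is even and subadditive. For each $I\subseteq\{1,\dots,\ell_0\}$ the sum $Z$ contains $m$ copies of $\sigma_IX_1$. So one further copy raises its entropy by at most $\nu/m$, by Theorem~\ref{ent}(ii). Pinsker's inequality now gives, for independent samples $x,x'$ of $X_1$,
\[ \bbE\sum_{I\subseteq\{1,\dots,\ell_0\}}t(\sigma_I(x-x'))\le2^{\ell_0}\sqrt{2\nu/m}\le\nu^{-6}. \]
Fix $x'$ such that the inner sum is at most $\nu^{-3}$ for all $x$ in a set $P$ of probability at least $1-\nu^{-3}$. By Lemma~\ref{word}, $t(r(x-x'))\le\nu^{-3}$ for all $r\in F$ and $x\in P$.

Let $H$ be the $F$-span of $P-x'$. Its dimension is at most $\nu$, so $t\le\nu^{-2}$ on $H$. By Fano's inequality,
\[ \log|H|\le\bbH(Z+U_H)\le\bbH(Z)+O(1),\qquad\bbH(X_1\bmod H)=O(1). \]
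For any $Y$ we have $d[Y;U_H]=\bbH(Y\bmod H)+\frac12(\log|H|-\bbH(Y))$. Thus $d[X_1;U_H]$, and with it $D=d[U_X;U_H]$, is $O(\ell L\log R)$. Now $|\log|H|-\log|X||\le2D$ and $\bbH(U_X\bmod H)\le2D$. So some coset of $H$ contains at least $2^{-2D}|X|$ elements of $X$. As $|X+X|\le R|X|$, at most $2^{2D}R$ cosets meet $X$.
\end{proof}

\section{Our setup}
We argue by contradiction. Suppose that there is a sequence of nontrivial classes with $n/L^4\to\infty$. By Theorem~\ref{known}(iii) we have $q\to\infty$, and by Theorem~\ref{known}(ii) we may lower $n$ so that $n\le\log q$. Statements below refer to all sufficiently late terms of the sequence. A quantity is \emph{negligible} if its modulus is at most $N^{-c}$ for some fixed $c>0$. It remains negligible when multiplied by $q^{O(L^4)}$.

\subsection{A gap in the spectrum}
\begin{lemma}\label{gap}
Along a subsequence we have $g=g_1+g_2$, where $g_1$ is the part of the Fourier expansion with $|\hat g|\ge q^{-4}$, $\max|\hat g_2|$ is negligible, and $\|g_2\|\ge q^{-20}$.
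\end{lemma}
\begin{proof}
In this proof we consider arbitrary sequences of classes with $q,n\to\infty$. For $t>0$ let $\Gamma=\{\xi:|\hat g(\xi)|\ge t\}$ and $Q=|\Gamma|+1$, and let $g_t$ be the part of $g$ with frequencies in $\Gamma$. We first show that
\begin{equation}\label{crit}
\text{if }q^3Q^2(\|g-g_t\|+1/N)\to0,\text{ then the classes are eventually trivial.}
\end{equation}
The function
\[ \Phi(a)=q^2\sum_{\xi\in\Gamma,\ \xi\cdot a=0}\hat g(\xi)^2+(g_t(a)-\theta/2)^2-\tfrac14 \]
has at most $Q^2$ nonzero Fourier coefficients, so $|\Phi(0)|\le Q^2\bbE|\Phi|$. By Lemma~\ref{ids}(ii), $\bbE|\Phi|\le O(q^3)(\|g-g_t\|+1/N)+|\Phi(0)|/N$. Hence $\Phi(0)\to0$, and $q^2\|g\|^2\le\frac14+o(1)$. Lemmas~\ref{ids}(i) and~\ref{thin} give \eqref{crit}.

Say that a sequence has \emph{type $r$} if $|\hat g|\le b+N^{-3/4}$ for functions $b\ge0$ with $\sum_\xi b(\xi)^r\le N^{o(1)}$. Every sequence has type $2$. Consider the following statements.
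\begin{itemize}
\item[$(A_r)$] Every sequence of type $r$ is eventually trivial.
\item[$(B_r)$] Every sequence of nontrivial classes of type $r$ has a subsequence along which the largest value of $|\hat g|$ below $q^{-4}$ is negligible.
\end{itemize}
A sequence of type $r\le1$ satisfies $\|g-g_t\|^2\le t^{2-r}N^{o(1)}+2N^{-1/2}$. For $r=\frac14$ and $t=N^{-1/4}$ we get $Q^2\le N^{1/8+o(1)}$ and $\|g-g_t\|\le N^{-7/32+o(1)}$. So \eqref{crit} proves $(A_{1/4})$. Also $(B_r)$ implies $(A_r)$ for $r\le1$, because it provides a negligible $t$ with $Q=O(q^8)$.

We show that $(A_{r/2})$ implies $(B_r)$ for $r\le2$. Otherwise there are coefficients $M=\hat g(\xi_0)$ with $N^{-o(1)}\le|M|<q^{-4}$. Use the notation of Lemma~\ref{ids}. If $|R|\le|M|$, then $|RM|\le S+O(q^3/N)$ by part (iii). If $|R|>|M|$, then $|RM|\le R^2\le qS$. In both cases
\[ |R|\le\frac{2q}{|M|}\sum_tb(\xi+t\xi_0)^2+N^{-1+o(1)}. \]
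So the restrictions to $\xi_0^\perp$ have type $r/2$ and are eventually trivial. Then $|\delta'-\delta|\ge1/q$ by Lemma~\ref{thin}. This gives $|M|\ge q^{-4}$, a contradiction.

These implications lead from $(A_{1/4})$ to $(B_2)$. The bound on $\|g_2\|$ follows from \eqref{crit} with $t=q^{-4}$.
\end{proof}

\subsection{Two equations}
Pass to this subsequence and put $u=g_2/\|g_2\|$ and $W=W_u$. Then $u$ is real and homogeneous, $\|u\|=1$, $|u|\le q^{O(1)}$, and $\max|\hat u|$ is negligible.

\begin{lemma}\label{eqs}
There are a negligible $\tau$ and a function $b\ge0$ on $V$ with $\sum_\xi b(\xi)^2\le q^{O(1)}$ such that
\begin{enumerate}
\item $|\langle f,u\rangle|\le q\sum_\lambda|\Lambda_\lambda(f,u,u,u)|+\tau$ whenever $\|f\|\le1$;
\item $\bigl|\sum_{t\ne0}W(ta,\xi)\bigr|\le b(\xi)+\tau$ whenever $\xi\cdot a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a function \emph{short} if it is a combination of $q^{O(1)}$ characters with coefficients of size at most $q^{O(1)}$. Since $g_1$ is short, \eqref{bool} gives short functions $P,P'$ on $V\times V$ with
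\begin{equation}\label{hu}
h_u^2=Ph_u+P'\quad\text{at all independent pairs.}
\end{equation}

(i) Multiply \eqref{hu} by $u(y)$ and average over $y$. The dependent pairs make a negligible contribution. For $t\ne0$ and any $v$, the functions $\bbE_yu(y)v(x+ty)$ and $\bbE_yv(y)u(x+ty)$ have norm at most $\|v\|\max|\hat u|$. So, up to negligible errors in norm, the right side is a short function of $x$, and the left side is a constant plus
\[ D(x)=2u(x)+(q-1)\sum_{\lambda\ne0,1}\bbE_yu(y)u(x+y)u(x+\lambda y). \]
Here we used homogeneity to collect the terms $u(y)u(x+sy)u(x+ty)$ according to $\lambda=t/s$. Thus $D$ is within negligible distance of a short function. But every Fourier coefficient of $D$ is $O(q^2\max|\hat u|)$. Hence $\|D\|$ is negligible, and (i) follows.

(ii) Let $a\ne0$ and $r(x)=\sum_tu(x+ta)$. By \eqref{hu}, outside $\langle a\rangle$ we have $r^2=P_ar+P_a'$. Here $P_a,P_a'$ are short, with frequencies in a set $\Gamma=-\Gamma$ of size $q^{O(1)}$ that does not depend on $a$. If $\xi\cdot a=0$, then $\bbE_x\psi(\xi\cdot x)r(x)^2=q\sum_tW(ta,\xi)$. This is therefore negligible for $\xi\notin\Gamma$. We may take $b(\xi)=q|W(0,\xi)|+q1_\Gamma(\xi)$, which also covers $a=0$.
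\end{proof}

\subsection{Frames}
Let $\varepsilon>0$ be a sufficiently small absolute constant. Implied constants in this subsection do not depend on it.

\begin{definition}
For $K\ge2$, a \emph{$K$-frame} is a set $X\subseteq G$ with
\[ N/K\le|X|\le KN,\qquad|X-X|\le K|X|,\qquad\sqrt q\,\|u\|_X\ge1/K. \]
It is \emph{poor} if $|\Sym_R(X)|\le R^\varepsilon$ for all $R\ge K$, and \emph{rich} otherwise. With $Y=X-X$ we put
\[ \mu(R)=\sqrt q\,\max\{|\langle f,u\rangle|:\|f\|\le1,\ \|f\|^*_{eY}\le R\text{ for some scaling }e\}. \]
\end{definition}

Note that $\mu(R)\ge\mu(1)\ge1/K$ for $R\ge1$. The next lemma explains the factor $\sqrt q$: since $u$ is homogeneous, its norm is shared among $q-1$ images of the frame.

\begin{lemma}\label{poor}
Let $X$ be a poor $K$-frame, $R\ge K$ and $\frac1{24}\le\alpha\le1$. Then
\[ \sum_{\lambda\ne0}\min\{1/R,\ov(Y,\lambda Y)\}^\alpha=O(R^{-\alpha+O(\varepsilon)}),\qquad\mu(R)=O(R^{O(\varepsilon)}). \]
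\end{lemma}
\begin{proof}
If $\ov(Y,\lambda Y)\ge1/R$, then $\lambda\in\Sym_{R^{O(1)}}(X)$ by Theorem~\ref{sets}. So there are at most $R^{O(\varepsilon)}$ such $\lambda$. Summing over dyadic ranges gives the first bound.

The same bound holds with the scalings $d_\lambda=(\lambda,\lambda^{-1})$ in place of $\lambda$. Indeed, $\ov(Y,d_\lambda Y)\ge1/R$ implies $|Y+d_\lambda Y+d_\lambda^{-1}Y|\le R^{O(1)}N$, and hence $\lambda+\lambda^{-1}\in\Sym_{R^{O(1)}}(X)\cup\{0\}$.

Let $f$ be as in the definition of $\mu(R)$, and put $f_\lambda(x)=f(\lambda x)$. Then $\|f_\lambda\|_{eY}=\|f\|_{d_\lambda eY}$. By the homogeneity of $u$ and Lemma~\ref{norms}(i),
\[ |\langle f,u\rangle|^2\le\|\bbE_\lambda f_\lambda\|^2=\bbE_\lambda\langle f_\lambda,f\rangle\le\frac1{q-1}\sum_\lambda\min\{1,R^2\ov(Y,d_\lambda Y)^{1/2}\}. \]
Now apply the bound just proved with $R^4$ and $\alpha=\frac12$.
\end{proof}

\begin{theorem}\label{descent}
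There is an absolute constant $K_0$ such that some $K$-frame is rich or has $K\le K_0$.
\end{theorem}
\begin{proof}
Lemma~\ref{eqs}(i) with $f=u$ and Lemma~\ref{four}(ii) give a $q^{O(1)}$-frame. Choose a $K$-frame $X$ with $K$ minimal, and suppose that it is poor and that $K>K_0$. We will choose absolute constants $A$, $j_0$, $\varepsilon$ and $K_0$, in this order.

Let $K\le R\le K^{A^{j_0}}$, and let $f$ and $e$ attain $\mu(R)$. Put $R_j=R^{2^jA}$ for $j\ge0$. Fix $\lambda$ and $i\in\{2,3,4\}$, and put $Y_i=e_ieY$. Lemma~\ref{norms}(ii) gives functions $u_{ij}$ with
\begin{equation}\label{split}
\|u_{ij}\|+R_j\|u-u_{ij}\|_{Y_i}\le\mu(R_j)/\sqrt q .
\end{equation}
Put $v_{i0}=u_{i0}$ and $v_{ij}=u_{ij}-u_{i,j-1}$ for $j\ge1$. By Lemma~\ref{poor} we have $u=\sum_jv_{ij}$ and
\[ \sqrt q\,\|v_{ij}\|=O(R_j^{O(\varepsilon)}),\qquad\sqrt q\,\|v_{ij}\|_{Y_i}=O(R_j^{-1/2+O(\varepsilon)})\quad(j\ge1), \]
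the first bound being valid for $j=0$ as well.

Expand $\Lambda_\lambda(f,u,u,u)$ accordingly. There are $O((j+1)^2)$ terms whose largest index is $j$. By Lemma~\ref{four}(i), each of them is
\[ O\bigl(q^{-3/2}R^{1/6}R_j^{O(\varepsilon)}\min\{R_j^{-2},\ov(Y,\lambda Y)\}^{1/24}\bigr), \]
unless $j=0$ and $\ov(Y,\lambda Y)>R_0^{-2}$. By Lemma~\ref{poor}, these bounds sum over $\lambda$ and $j$ to $O(q^{-3/2}R^{-2})$ if $A\ge50$. Moreover, only $O(R_0^{O(\varepsilon)})$ values of $\lambda$ are exceptional.

Since $\mu(R)\ge1/K$ and $K$ is large, Lemma~\ref{eqs}(i) gives a $\lambda$ with
\begin{equation}\label{local}
q^{3/2}|\Lambda_\lambda(f,v_{20},v_{30},v_{40})|\ge R^{-C_1\varepsilon}\mu(R),\qquad\sqrt q\,\|v_{i0}\|\le\mu(R^A)\le R^{C_1\varepsilon}.
\end{equation}
Here $C_1$ depends only on $A$. In particular $\mu(R^A)^3\ge R^{-C_1\varepsilon}\mu(R)$. Iterating this from $\mu(K)\ge1/K$, we obtain
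\[ \mu(R)\ge K^{-3^{-j_0}}R^{-C_1\varepsilon}\quad\text{for }R=K^{A^{j_0}}. \]

Use \eqref{local} for this $R$. The functions $f_i=\sqrt q\,R^{-C_1\varepsilon}v_{i0}$ have norm at most $1$, and
\[ |\Lambda_\lambda(f,f_2,f_3,f_4)|\ge K^{-\gamma},\qquad\gamma=3^{-j_0}+5C_1A^{j_0}\varepsilon . \]
We choose $j_0$ and $\varepsilon$ to make $\gamma$ so small that Lemma~\ref{four}(ii) gives a set $X'$ with parameter $K^{1/4}$. In particular $\|f\|_{X'}\ge K^{-1/4}$ and $\sqrt q\,\|v_{20}\|_{e_2X'}\ge K^{-1/4}$.

By Lemma~\ref{norms}(i) we have $\ov(eY,X')\ge R^{-3}$. So by Theorem~\ref{sets}, $X'$ is covered by $R^{C_2}$ translates of $eY$, where $C_2$ does not depend on $A$. With $A\ge C_2+50$, \eqref{split} gives
\[ \sqrt q\,\|u-v_{20}\|_{e_2X'}\le R^{C_2/2+1-A}\le1/K. \]
Hence $e_2X'$ is a $K^{1/2}$-frame. This contradicts the minimality of $K$.
\end{proof}

\subsection{Isotropic subspaces}
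From now on $\varepsilon$ is fixed. For $s,t\in\bbF_q$ consider the $\bbF_p$-bilinear form
\[ \beta_{s,t}(z,z')=\Tr(s\,\xi'\cdot a+t\,\xi\cdot a'). \]
Ranks are taken over $\bbF_p$. Since $\beta_{s,t}(rz,z')=\beta_{s,t}(z,rz')$ for $r\in\bbF_q$, the left and right kernels of such a form on an $F$-subspace are $F$-subspaces.

The form $\omega=\beta_{1,-1}$ is symplectic. A subgroup $A\le G$ is \emph{isotropic} if $\omega$ vanishes on it. In that case $|A|\le N$, and the $\pi(z)$ with $z\in A$ commute. Let $m(A)$ be $q$ times the largest squared norm of a projection of $u$ onto a joint eigenspace of these operators. Thus $m(A)=q\|u\|_A^2N/|A|$. Define the \emph{defect}
\[ \df(A)=\tfrac14\log(N/|A|)-\log m(A). \]

\begin{lemma}\label{code}
Let $X$ be a $K$-frame, $R\ge K$ and $S=\Sym_R(X)\cup\{1\}$. There are a subfield $F$ with $|F|\ge|S|^{1/4}$ and an isotropic $F$-subspace $A$ with
\[ \df(A)\le O\Bigl(L^2\frac{\log R}{\log(2|S|)}\log|F|\Bigr). \]
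\end{lemma}
\begin{proof}
Apply Theorem~\ref{module} with $R^2$ in place of $R$. We may assume that $\Delta\ge\log R$. The operator $\Omega=\bbE_{z\in H}\pi(z)uu^*\pi(z)^*$ has norm $\|u\|_H^2N/|H|\ge2^{-O(\Delta)}/q$.

Let $A$ be the radical of $\omega$ on $H$, of index $p^\rho$. Each joint eigenspace of $\pi(A)$ is invariant under $\pi(H)$ and $\Omega$, and the trace of $\Omega$ on it is at most $m(A)/q$. Now $\Omega$ commutes with $\pi(H)$, whose irreducible constituents have dimension $p^{\rho/2}$. So $m(A)\ge qp^{\rho/2}\|\Omega\|$, and $\df(A)\le O(\Delta)$.
\end{proof}

\begin{lemma}\label{twist}
Let $U(z)$, for $z$ in a subgroup $A\le G$, be unitary operators with
\[ U(z)U(z')=\exp(2\pi\mathrm i\beta(z,z')/p)\,U(z+z'), \]
where $\beta$ is bilinear of rank $\rho$. Let $A_1,A_2$ be the two kernels of $\beta$, and let $T,\Pi_1,\Pi_2$ be the averages of $U$ over $A,A_1,A_2$. Then $\Pi_1$ and $\Pi_2$ are orthogonal projections, and
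\[ |\langle Tu,u\rangle|\le p^{-\rho/2}\|\Pi_1u\|\,\|\Pi_2u\|. \]
If $\rho=0$, then $\langle Tu,u\rangle\ge0$.
\end{lemma}
\begin{proof}
On each kernel $U$ is a representation, so its average is a projection. If $A_2$ is the right kernel, then
\[ T^*T=\bbE_{y,z}U(z)^*U(z+y)=\bbE_y\bbE_z\exp(-2\pi\mathrm i\beta(z,y)/p)\,U(y)=p^{-\rho}\Pi_2. \]
Similarly $TT^*=p^{-\rho}\Pi_1$, and the bound follows. If $\rho=0$, then $T=\Pi_1$.
\end{proof}

\subsection{Proof of the main theorem}
The positivity used below is related to that behind the popular difference theorem for four-term progressions \cite{BHK,GT}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every prime power $q$ and every $d\ge C(\log\log4q)^4$, all Cameron--Liebler line classes of $\pg(d,q)$ are trivial.
\end{theorem}
\begin{proof}
Otherwise the sequence considered in this section exists. Put $J=C_3L^2$, where $C_3$ is a large absolute constant; implied constants do not depend on it. Call a subfield $F$ \emph{good} if some isotropic $F$-subspace has defect at most $J^2\log|F|$. By Theorem~\ref{descent} and Lemma~\ref{code} there is a good subfield. Let $F$ be one of largest order.

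\emph{An extremal subspace.} For an $F$-subspace $A$, let $\cZ(A)$ be the $F$-space of pairs $(s,t)$ for which $\beta_{s,t}$ vanishes on $A$. Choose an isotropic $F$-subspace $A$ minimizing $\df(A)-J\log|\cZ(A)|$. Put
\[ m=m(A),\qquad k=\log(N/|A|),\qquad\kappa=J^2\log|F|+J\log|\cZ(A)|. \]
Then $\df(A)\le\kappa$, so $m\ge2^{k/4-\kappa}$, and $A$ is a $K$-frame for $K=2^{k+\kappa}$. If this frame were rich, Lemma~\ref{code} would give a good field of order at least $K^{\varepsilon/4}>|F|$. So it is poor.

Let $f$ be a unit joint eigenvector with $|\langle f,u\rangle|^2=m/q$, say $\pi(z)f=c(z)f$ for $z\in A$. The projection onto its eigenspace is $\bbE_{z\in A}\overline{c(z)}\pi(z)$, which is $2^{k/2}$ times an $A$-operator. Hence $\|f\|_A^*\le K$. As $\varepsilon$ is small, Lemma~\ref{poor} gives $m\le\mu(K)^2=O(K^{1/8})$. Comparing our two bounds on $m$, we find that
\[ k=O(\kappa),\qquad\kappa=O(J^2\log q). \]

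\emph{A sum which must cancel.} For $s\in\bbF_q$ and $t\ne0$, let $T_{s,t}$ be the average over $z\in A$ of
\[ U(z)=\overline{c(z)}\,\psi(s\,\xi\cdot a)\,\pi(ta,\xi). \]
Let $\Xi$ be the projection of $A$ to the second factor of $G$. Summation over $s$ picks out the $z$ with $\xi\cdot a=0$. So Lemma~\ref{eqs}(ii) and Cauchy--Schwarz give
\begin{equation}\label{cancel}
\Bigl|\sum_{s}\sum_{t\ne0}\langle T_{s,t}u,u\rangle\Bigr|\le q^{O(1)}|\Xi|^{-1/2}+q\tau .
\end{equation}
The function $f$ is an eigenvector for a group of $|A|/|\Xi|$ translations, so it has at most $2^k|\Xi|$ nonzero Fourier coefficients. Therefore $m/q\le2^k|\Xi|\max|\hat u|^2$. Since $n/L^4\to\infty$, it follows that $1/|\Xi|$ is negligible, and that the right side of \eqref{cancel} is $o(m/q)$.

\emph{The individual terms.} We have $c(z)c(z')=\psi(\xi'\cdot a)c(z+z')$. So $U$ satisfies the hypothesis of Lemma~\ref{twist} with $\beta=\beta_{t-1-s,-s}$. The terms for which $\beta$ vanishes on $A$ are nonnegative, and one of them is $\langle T_{0,1}u,u\rangle=m/q$.

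Suppose that $\beta$ has rank $\rho>0$ on $A$. Let $A_i$ be one of its kernels, and put $A'=(t,1)A_i$. The $U(z)$ with $z\in A_i$ commute. So $A'$ is an isotropic $F$-subspace, and $\|\Pi_iu\|^2\le m(A')/q$. Since $\beta$ vanishes on $A_i$ but not on $A$,
\[ |\cZ(A')|=|\cZ(A_i)|\ge|F|\,|\cZ(A)|. \]
The choice of $A$ now gives $m(A')\le p^{\rho/4}|F|^{-J}m$. Hence
\[ |\langle T_{s,t}u,u\rangle|\le p^{-\rho/4}|F|^{-J}m/q . \]

Let $M_\rho$ be the number of pairs $(s,t)$ for which $\beta_{s,t}$ has rank at most $\rho$ on $A$. The terms of positive rank must cancel the term $m/q$, so $\sum_{\rho\ge1}M_\rho p^{-\rho/4}\ge\frac12|F|^J$. As $\sum_{\rho\ge1}p^{-\rho/8}<12$, there is a $\rho$ with
\begin{equation}\label{many}
M_\rho\ge\max\{\tfrac1{24}|F|^Jp^{\rho/8},\ |\cZ(A)|\}.
\end{equation}

\emph{A larger good field.} Let $(s,t)$ be counted by $M_\rho$, and put $e=(s,-t)$ and $e'=(-t,s)$. Then $\beta_{s,t}(z,z')=\omega(ez,z')=\omega(z,e'z')$. So each of $e,e'$ maps a subgroup of index at most $p^\rho$ in $A$ into $A^\perp$. Since $A\subseteq A^\perp$ and $|A^\perp|=2^{2k}|A|$, the index of $A$ in $A+eA$ and in $A+e'A$ is at most $2^{2k}p^\rho$.

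Put $R=2^{4k}p^{2\rho}K$ and $S=\Sym_R(A)$. It follows that the scalars $e+e'=s-t$ and $ee'=-st$ both lie in $S\cup\{0\}$. They determine $(s,t)$ up to two choices, so $2(|S|+1)^2\ge M_\rho$. By \eqref{many},
\[ J\log|F|+\rho\log p+\log|\cZ(A)|=O(\log|S|). \]
Hence $\log R=O(\kappa+\rho\log p)=O(J\log|S|)$. Lemma~\ref{code} gives a field $F'$ with $|F'|\ge|S|^{1/4}>|F|$, and an isotropic $F'$-subspace of defect at most $O(L^2J\log|F'|)$. If $C_3$ is large, then $F'$ is good. This contradicts the choice of $F$.
\end{proof}

\section{Grassmann graphs, tactical decompositions, and two-intersection sets}
Let $d_0=\lceil C(\log\log4q)^4\rceil$, where we take $C\ge3$.

\begin{corollary}
If $\min\{k,n-k\}\ge2$ and $\max\{k,n-k\}\ge d_0$, then every Boolean degree $1$ function on $J_q(n,k)$ is trivial.
\end{corollary}
\begin{proof}
By duality we may assume that $n-k\ge d_0$. Theorem~\ref{main} settles $J_q(n-k+2,2)$. Now apply Theorem~\ref{known}(ii) $k-2$ times.
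\end{proof}

A tactical decomposition of the points and lines of $\pg(d,q)$ is \emph{symmetric} if it has as many point classes as line classes. Examples with four classes in $\pg(3,3^{2e})$ are constructed in \cite{DDMR}.

\begin{corollary}
For $d\ge d_0$, a symmetric tactical decomposition of $\pg(d,q)$ has at most three line classes, and they are all trivial.
\end{corollary}
\begin{proof}
Its line classes are Cameron--Liebler line classes \cite{CL}, so they are trivial. They are disjoint, so at most one of them is a complement in our list of trivial classes. Among the others, at most one contains all lines through a point, and at most one contains all lines of a hyperplane.
\end{proof}

A point set has \emph{type $(m_1,m_2)$}, where $m_1<m_2$, if these are exactly the sizes of its intersections with lines. Nontrivial examples in $\ag(2,3^{2e})$ are given in \cite{DDMR,FMX}.

\begin{corollary}
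Let $d\ge d_0$. Up to complementation, a set of type $(m_1,m_2)$ in $\pg(d,q)$ is a point or a hyperplane, and one in $\ag(d,q)$ is a point.
\end{corollary}
\begin{proof}
Let $\chi$ be the characteristic function of the set. In the projective case, $(\chi-m_1/(q+1))/(m_2-m_1)$ is the weight function of a class, and it takes two values. A trivial class with two weights is given by a single point or a single hyperplane.

In the affine case use the weights $(\chi-m_1/q)/(m_2-m_1)$, extended by $0$ at infinity. The resulting trivial class has no line at infinity. So its affine lines are none, all, those through one point, or those missing one point. The first two cases are excluded because both intersection numbers occur.
\end{proof}

\section{Final remarks}
The dependence on $q$ in Theorem~\ref{main} comes entirely from the factor $L^2$ in Theorem~\ref{module}. If that factor could be replaced by a constant, the same proof with constant $J$ would establish Conjecture~\ref{conj} above an absolute dimension. A similar doubly logarithmic loss separates Raghavan's theorem \cite{Ra} from the polynomial Freiman--Ruzsa conjecture in general abelian groups. The case $d=4$ seems to need a different idea, since our argument requires $N$ to exceed a large power of $q$.

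\end{document}
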